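\documentclass[12pt]{amsart}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\tikzset{vx/.style={circle,draw,inner sep=0pt,minimum size=5mm,outer sep=1.5pt}}
\newcommand{\dbl}[2]{%
  \draw[->] (#1) to[bend left=12] (#2);
  \draw[->] (#1) to[bend right=12] (#2);}
\newcommand{\twostep}[3]{\draw[->] (#1)--(#2); \draw[->] (#2)--(#3);}
\newcommand{\sixvertices}{%
  \node[vx] (n1) at (0,1) {$1$};      \node[vx] (n2) at (-1,0) {$2$};
  \node[vx] (n3) at (0,-1) {$3$};     \node[vx] (n4) at (1,0) {$4$};
  \node[vx] (u) at (-1.3,1.9) {$u$};  \node[vx] (v) at (1.3,1.9) {$v$};}
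\newcommand{\too}{\rightrightarrows}

\begin{document}

\title{Universal quivers from a square and two triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fomin, Igusa, and Lee that all quivers
on $n$ vertices can be obtained, by mutating and then removing vertices, from a
single quiver with $2n^2-n$ vertices and $7n^2-7n$ arrows.
The proof consists of four mutations, performed by hand.
It shows that $6n^2-6n$ arrows suffice, and it extends to skew-symmetrizable
matrices.
\end{abstract}

\maketitle

\section{Introduction}

The combinatorics of cluster algebras is governed by mutations of
quivers~\cite{ca1,FWZ}.
By mutating a quiver and then removing some of its vertices, one can extract
many smaller quivers from it.
When all quivers on $n$ vertices arise in this way, the original quiver is said
to be \emph{$n$-universal}.
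S.~Fomin, K.~Igusa, and K.~Lee introduced this notion, and proved
\cite[Theorem~2.12]{FIL} that for each $n\ge2$, some quiver with $2n^2-n$
vertices and $7n^2-7n$ arrows is $n$-universal.

Their proof takes $n$ vertices and glues a six-vertex quiver, an extension of
the Somos-4 quiver, onto each pair of them.
The difficulty lies in showing that mutations at the four auxiliary vertices
can create any prescribed number of arrows between the two vertices of the pair.
This is done by following, for each of the two orientations, a mutation
sequence of period~$60$.
The outcome of the calculation is reported in \cite[Lemma~2.14]{FIL}, with the
recommendation to use software.

In Section~\ref{sec:quivers}, we prove the theorem without any such calculation.
We keep the idea of gluing along pairs, but the piece that we glue is a square
of double arrows with two triangles attached.
(It comes from a second example in~\cite{FIL} by erasing four arrows, see
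Remark~\ref{rem:credit}.)
Mutating at two opposite corners reverses the square and the triangles.
Mutating at the other two corners restores them.
The only trace left is one new arrow between the tips of the triangles.
Universality follows at once, and the required number of arrows drops
to~$6n^2-6n$.

In Section~\ref{sec:matrices}, we apply the same four mutations to
skew-symmetrizable matrices.

\section{Building universal quivers}
\label{sec:quivers}

Our terminology agrees with \cite{FIL,FWZ}.
Nothing beyond the following definitions will be needed.

\begin{definition}
By a \emph{quiver} we mean a finite directed multigraph without oriented cycles
of length $1$ or~$2$; its edges are called \emph{arrows}.
For vertices $x$ and~$y$ of a quiver~$Q$, we write $b_{xy}=b_{xy}(Q)$ for the
number of arrows $x\to y$ minus the number of arrows $y\to x$.
These integers determine~$Q$.
A \emph{full subquiver} of~$Q$ is what remains after deleting some vertices
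together with the arrows incident to them.
\end{definition}

\begin{definition}
\label{def:mutation}
To \emph{mutate} a quiver at a vertex~$z$, draw a \emph{shortcut} $x\to y$ for
each pair of arrows $x\to z\to y$, turn around the arrows incident to~$z$, and
cancel pairs of opposite arrows.
Mutating twice at~$z$ gives back the original quiver.
Quivers related, up to isomorphism, by a sequence of mutations are
\emph{mutation equivalent}.
\end{definition}

Note that a mutation at~$z$ leaves intact all arrows incident to a vertex
$z'\ne z$ that is not adjacent to~$z$.

\begin{definition}[{\cite[Definition~2.6]{FIL}}]
We say that $Q$ is \emph{$n$-universal} if the quivers mutation equivalent
to~$Q$ contain among their full subquivers all quivers on $n$ vertices.
\end{definition}

The main theorem of~\cite{FIL} is the case $m=7n^2-7n$ of the following
statement.

\begin{theorem}
\label{thm:main}
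For all integers $n\ge2$ and $m\ge 6n^2-6n$, there is an $n$-universal quiver
that has exactly $2n^2-n$ vertices and $m$ arrows.
\end{theorem}

We will deduce Theorem~\ref{thm:main} from a single lemma.
The notation $x\too y$ stands for two arrows from $x$ to~$y$.

\begin{lemma}
\label{lem:one-arrow}
Let $u,v,1,2,3,4$ be distinct vertices of a quiver.
Suppose that the arrows with an endpoint in $\{1,2,3,4\}$ are precisely these
twelve:
\begin{equation}
\label{eq:twelve}
1\too2\too3\too4\too1,\qquad 2\to u\to1,\qquad 1\to v\to4.
\end{equation}
Then the only effect of mutating successively at $1,3,2,4$ is to increase
$b_{uv}=-b_{vu}$ by~$1$.
\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[line width=0.6pt]
\begin{scope}
\sixvertices
\dbl{n1}{n2}\dbl{n2}{n3}\dbl{n3}{n4}\dbl{n4}{n1}
\twostep{n2}{u}{n1}\twostep{n1}{v}{n4}
\end{scope}
\node at (2.6,0.5) {$\stackrel{1,\,3}{\longmapsto}$};
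\begin{scope}[xshift=5.2cm]
\sixvertices
\dbl{n2}{n1}\dbl{n3}{n2}\dbl{n4}{n3}\dbl{n1}{n4}
\twostep{n1}{u}{n2}\twostep{n4}{v}{n1}
\draw[->,red] (u)--(v);
\end{scope}
\node at (7.8,0.5) {$\stackrel{2,\,4}{\longmapsto}$};
\begin{scope}[xshift=10.4cm]
\sixvertices
\dbl{n1}{n2}\dbl{n2}{n3}\dbl{n3}{n4}\dbl{n4}{n1}
\twostep{n2}{u}{n1}\twostep{n1}{v}{n4}
\draw[->,red] (u)--(v);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The square and the two triangles are reversed, then restored.}
\label{fig:one-arrow}
\end{figure}

\begin{proof}
See Figure~\ref{fig:one-arrow}.
Since $1$ and~$3$ are not adjacent, the shortcuts for the first two mutations
can be read off from~\eqref{eq:twelve}. They come from the paths
\[
4\too1\too2,\quad 2\too3\too4;\qquad
u\to1\too2,\quad 4\too1\to v;\qquad
u\to1\to v.
\]
The first pair gives four arrows $4\to2$ and four arrows $2\to4$, which cancel.
The second pair gives $u\too2$ and $4\too v$, which turn the arrows $2\to u$ and
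$v\to4$ into $u\to2$ and $4\to v$.
The last path increases $b_{uv}$ by~$1$.
Each of the other ten arrows in~\eqref{eq:twelve} is incident to exactly one of
the vertices $1$ and~$3$, so it is reversed too.
Thus \eqref{eq:twelve} has become
\begin{equation}
\label{eq:reversed}
1\too4\too3\too2\too1,\qquad 1\to u\to2,\qquad 4\to v\to1.
\end{equation}

Likewise, $2$ and~$4$ are not adjacent in~\eqref{eq:reversed}, and the paths
through them are
\[
3\too2\too1,\quad 1\too4\too3;\qquad
u\to2\too1,\quad 1\too4\to v.
\]
The shortcuts from the first pair cancel, those from the second pair turn around
the arrows $1\to u$ and $v\to1$, and the other ten arrows
in~\eqref{eq:reversed} are reversed.
We are back at~\eqref{eq:twelve}, and this time $b_{uv}$ has not changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an $n$-element set~$V$, and an ordering $(u,v)$ of each of its two-element
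subsets.
Given a quiver~$R$ on~$V$, form $\widehat R$ by adjoining, for each of these
$\binom n2$ pairs $(u,v)$, four new vertices and the twelve
arrows~\eqref{eq:twelve}; see Figure~\ref{fig:three}.
Then $R$ is a full subquiver of~$\widehat R$.

If $R'$ differs from~$R$ by increasing one of the $\binom n2$ integers~$b_{uv}$
by~$1$, then $\widehat R$ and $\widehat{R'}$ are mutation equivalent by
Lemma~\ref{lem:one-arrow}.
Any two quivers on~$V$ are connected by such steps and their inverses.
Hence all the quivers~$\widehat R$ are mutation equivalent to one another, and
so each of them is $n$-universal.

If $R$ has $r$ arrows, then $\widehat R$ has $n+4\binom n2=2n^2-n$ vertices and
$12\binom n2+r=6n^2-6n+r$ arrows.
It remains to take $r=m-(6n^2-6n)$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9,line width=0.6pt]
\node[vx,fill=black!20] (A) at (210:1.5) {};
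\node[vx,fill=black!20] (B) at (330:1.5) {};
\node[vx,fill=black!20] (C) at (90:1.5) {};
\foreach \ang/\pa/\pb in {0/A/B,120/B/C,240/C/A}{
\begin{scope}[rotate=\ang]
\node[vx] (n1) at (0,-1.65) {$1$};
\node[vx] (n2) at (-1,-2.65) {$2$};
\node[vx] (n3) at (0,-3.65) {$3$};
\node[vx] (n4) at (1,-2.65) {$4$};
\end{scope}
\dbl{n1}{n2}\dbl{n2}{n3}\dbl{n3}{n4}\dbl{n4}{n1}
\twostep{n2}{\pa}{n1}\twostep{n1}{\pb}{n4}
}
\end{tikzpicture}
\end{center}
\caption{The quiver $\widehat R$ when $R$ consists of three isolated vertices
(shaded). It is $3$-universal, with $15$ vertices and $36$ arrows.}
\label{fig:three}
\end{figure}

\begin{remark}
\label{rem:credit}
Gluing one piece onto each pair of vertices is the construction of
\cite[Lemma~2.13]{FIL}.
The square and the order $1,3,2,4$ of mutations also come from that paper.
Besides the extended Somos-4 quiver, \cite[Lemma~2.14]{FIL} reports a computation
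for the quiver formed by~\eqref{eq:twelve} together with $4\to u\to3$ and
$3\to v\to2$.
That quiver has $16$ arrows, so it leads to $8n^2-8n$ arrows in all, too many
for the main theorem of~\cite{FIL}.

The observation made here is that the square and each triangle attached to it
are reversed independently of one another.
The tips gain an arrow only when we mutate at a corner shared by two triangles.
The $16$-arrow quiver has four such corners, and one is enough.
\end{remark}

\begin{remark}
Taken separately, the square of double arrows and the oriented triangle with one
double side are familiar examples of quivers that reproduce themselves under
mutations.
Periodicity of this kind was studied systematically by A.~Fordy and
B.~Marsh~\cite{FM}, who also treat quivers with vertices that are never mutated
\cite[Section~10]{FM}.
The arrows that mutations create between such vertices were used by
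D.~Soukup~\cite{soukup} to prove NP-hardness results.
\end{remark}

\section{The skew-symmetrizable case}
\label{sec:matrices}

Lemma~\ref{lem:one-arrow} also yields the matrix version of universality
established in \cite[Theorem~4.7]{FIL}, with fewer nonzero entries.
To pass from quivers to matrices, we rescale columns, following
\cite[Lemmas~4.8 and~4.9]{FIL}.

\begin{definition}
A square integer matrix $B=(b_{xy})$ is \emph{skew-symmetrizable} if $DB$ is
skew-symmetric for some diagonal matrix~$D$ with positive integers~$d_x$ on the
diagonal; we then call $D$ a \emph{symmetrizer} of~$B$.
The \emph{mutation} of~$B$ at an index~$z$ negates row~$z$ and column~$z$, and
replaces every other entry~$b_{xy}$ by
\begin{equation}
\label{eq:matrix-mutation}
b_{xy}+\operatorname{sgn}(b_{xz})\max(b_{xz}b_{zy},0).
\end{equation}
For the matrix $(b_{xy}(Q))$ of a quiver~$Q$, this restates
Definition~\ref{def:mutation}.
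A skew-symmetrizable matrix is \emph{$D$-universal} if each matrix with
symmetrizer~$D$ can be obtained from it by mutating and then taking a principal
submatrix.
\end{definition}

\begin{theorem}
Let $D$ be a diagonal matrix of order $n\ge2$ with positive integers on the
diagonal.
Then some $D$-universal matrix has order $2n^2-n$ and only $8n^2-8n$ nonzero
entries.
\end{theorem}

\begin{proof}
Index the rows and columns of~$D$ by~$V$, and choose the pairs $(u,v)$ as before.
For each pair, write $d_u=gp$ and $d_v=gq$, where $g=\gcd(d_u,d_v)$.
The condition $d_ub_{uv}=-d_vb_{vu}$ says that $(b_{uv},b_{vu})=(kq,-kp)$ for
some integer~$k$.
So a matrix~$B$ with symmetrizer~$D$ amounts to a choice of one integer~$k$ for
each pair.

Enlarge $B$ to a matrix~$\widehat B$ by adjoining four indices $1,2,3,4$ for
each pair, so that the principal submatrix on $u,v,1,2,3,4$ is
\begin{equation}
\label{eq:block}
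\left[\begin{array}{rr|rrrr}
0   & kq & 1  & -1 & 0  & 0\\
-kp & 0  & -1 & 0  & 0  & 1\\
\hline
-p  & q  & 0  & 2  & 0  & -2\\
p   & 0  & -2 & 0  & 2  & 0\\
0   & 0  & 0  & -2 & 0  & 2\\
0   & -q & 2  & 0  & -2 & 0
\end{array}\right]
\end{equation}
and all other new entries are zero.
Extending $D$ by the four diagonal entries $g,g,g,g$ for each pair, we get a
symmetrizer of~$\widehat B$.

The rows and columns $1,2,3,4$ vanish outside their block~\eqref{eq:block}, so
mutations at these indices affect nothing else.
The block is the matrix of the quiver~\eqref{eq:twelve} with $b_{uv}=k$, except
that the columns $u$ and~$v$ are multiplied by $p$ and~$q$.
By~\eqref{eq:matrix-mutation}, mutation at~$z$ commutes with multiplying a
column other than~$z$ by a positive number.
Lemma~\ref{lem:one-arrow} therefore shows that mutating at $1,3,2,4$ replaces
$k$ by~$k+1$; the same mutations in the opposite order undo this.
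Hence any of the matrices~$\widehat B$ can be mutated into any other, and each
of them is $D$-universal.
For $B=0$, there are $16\binom n2=8n^2-8n$ nonzero entries.
\end{proof}

\end{document}
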